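# THE DISTRIBUTION OF ESCAPE TIMES FOR SYSTEMS SUBJECT TO INTERNAL NOISE WITH LONG MEMORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-noise distribution of the time taken by a particle subject to internal coloured noise to escape from a potential well. The potential is a non-linear double well in any dimension, and the memory kernel $f$ need not admit an equivalent Markov process in finitely many variables. If $f(t)\ln t\to0$, which allows any power-law tail, we prove that the escape time is exponentially distributed with the Grote–Hynes rate, prefactor included. This condition is sharp. If $f(t)\ln t$ has a positive limit, the rate acquires a log-normal random factor, which we find explicitly and which depends on the starting point of the particle.

## 1 Introduction

A particle in a slowly relaxing environment, such as a polymer solution or the interior of a protein, feels a friction which depends on its past. If the environment is a bath of oscillators, brought to equilibrium while the particle is held at $x_0\in\mathbb R^d$, then after release with velocity $v_0$ the particle obeys [1]

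$$m\ddot x+\int_0^t f(t-s)\dot x(s)\,ds+\nabla V(x)=\xi(t).\tag{1}$$

The noise is Gaussian and centred, and it is internal, meaning that

$$E[\xi_i(t)\xi_j(t')]=\epsilon\,\delta_{ij}f(t-t'),\tag{2}$$

where $\epsilon$ is the thermal energy.

We take $V$ to be smooth and to grow at least linearly at infinity. It has exactly three critical points, all non-degenerate: minima $a$ and $e$, and a saddle $c$ with one unstable direction. The saddle joins the two components $\Omega_a\ni a$ and $\Omega_e\ni e$ of $\{V<V(c)\}$. We write $\Delta V=V(c)-V(a)$, denote the Hessians at $a$ and $c$ by $H_a$ and $H_c$, and let $-K$ be the negative eigenvalue of $H_c$. The escape time $\mathcal T$ is the time of first entry into a fixed closed ball $\mathcal B\subset\Omega_e$ centred on $e$.

Einchcomb and McKane [2] studied (1) by path integrals, for kernels whose spectrum is the reciprocal of a polynomial. They showed that the optimum uphill path is a reversed downhill path, so that the escape rate is $e^{-\Delta V/\epsilon}$ to leading order, and that the limit $m\to0$ can be singular. The accepted prefactor is that of Grote and Hynes [3,4], obtained by treating the barrier as parabolic:

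$$k=\frac{\lambda}{2\pi}\sqrt{\frac{\det H_a}{|\det H_c|}}\;e^{-\Delta V/\epsilon},\qquad m\lambda^2+\lambda\hat f(\lambda)=K.\tag{3}$$

Here $\hat f$ is the Laplace transform and $\lambda$ is the positive root.

The proofs of (3) known to us all require a finite-dimensional Markov process. Bony, Le Peutrec and Michel [5] treat the small eigenvalues of a class of Fokker–Planck operators. The mean transition time was obtained by Lee, Ramil and Seo [6] for white noise, and recently by Wang and Zhu [7] for a three-variable process corresponding to an exponential kernel.

For power-law kernels there is no such reduction and no finite relaxation time. Goychuk's simulations [8] show non-exponential kinetics which approach (3) only for very high barriers. Analytical work on memory corrections [9,10] uses a harmonic potential, so that $x(t)$ is Gaussian. For stationary Gaussian processes, high levels are known to be reached at exponentially distributed times if the correlation function is $o(1/\ln t)$ [11,12], and a log-normal mixture appears at the borderline [13]. Those results do not apply to passage over a smooth barrier, where the process is not Gaussian.

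Our aim is to find the limiting distribution of $\mathcal T$ for the non-linear equation, with long memory allowed. Let $f(t)=\int\frac{d\omega}{2\pi}\tilde f(\omega)\cos\omega t$. We assume that, for some integer $n\ge1$ and some $c_0>0$,

$$\tilde f(\omega)\ge c_0(1+\omega^2)^{-n},\qquad \tilde f(\omega)=O(\omega^{-2n})\ \text{ as }\omega\to\infty,\tag{4}$$

$$f\in C^n[0,\infty),\qquad \int_0^\infty|f'|<\infty,\qquad |f^{(j)}(t)|\le\frac{C}{1+t}\quad(1\le j\le n),\tag{5}$$

$$f(t)\ln t\to\gamma\in[0,\infty)\quad\text{as }t\to\infty.\tag{6}$$

If $\gamma>0$ we also assume that $f$ is eventually monotone.

The $n$th order processes of [2] satisfy these conditions. So does, with $n=1$, every non-zero mixture of exponentials $\int e^{-r|t|}\varrho(dr)$, $\varrho\ge0$, which has $f'(0^+)$ finite and obeys (6). This is seen from $\tilde f=\int 2r(r^2+\omega^2)^{-1}\varrho(dr)$ and $t|f'(t)|\le f(0)$. Examples are $(1+|t|)^{-p}$ for any $p>0$, and $[\ln(e+|t|)]^{-p}$ for $p\ge1$.

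We shall prove the following. *Fix $m>0$, $x_0\in\Omega_a$ and $v_0$ with $\frac12m|v_0|^2+V(x_0)<V(c)$. Then for every $\theta>0$*

$$\lim_{\epsilon\to0}P(k\mathcal T>\theta)=\int_{-\infty}^{\infty}\frac{dz}{\sqrt{2\pi}}\;e^{-z^2/2}\exp\!\left(-\theta\,e^{\sigma z-b}\right),\tag{7}$$

*where*

$$\sigma^2=\frac{\gamma\,|c-a|^2}{\Delta V},\qquad b=\frac{\gamma\left(|c-x_0|^2-|a-x_0|^2\right)}{2\Delta V}.\tag{8}$$

*In particular, the limit is $e^{-\theta}$ if $\gamma=0$, and it is not an exponential law if $\gamma>0$.*

Section 2 derives an exact equation for the survival probability in terms of paths which start on the barrier. These paths are followed into the wells in section 3. In section 4 we measure how much they remember of their origin, which settles the case $\gamma=0$. Section 5 treats $\gamma>0$, and section 6 concludes. Throughout, $C$ denotes constants independent of $\epsilon$, and $o(1)$ refers to $\epsilon\to0$.

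## 2 Formalism

Multiplying (1) by $\dot x$ and integrating gives

$$\Big[\tfrac12m|\dot x|^2+V(x)\Big]_0^t+\tfrac12\int_0^t\!\!\int_0^t f(s-s')\,\dot x(s)\cdot\dot x(s')\,ds\,ds'=\int_0^t\xi\cdot\dot x\,ds.\tag{9}$$

The double integral is non-negative. Solutions therefore exist for all time and, on bounded intervals, depend continuously on the initial data, the force and the kernel.

Write $*$ for convolution on $[0,t]$. An integration by parts turns (1) into

$$m\ddot x+f(0)x+f'*x+\nabla V(x)=\xi+f(t)\,x(0),\tag{10}$$

and the memory term may be differentiated using

$$(f'*x)^{(j)}=f'*x^{(j)}+\sum_{i=1}^jf^{(i)}(t)\,x^{(j-i)}(0),\qquad j\le n.\tag{11}$$

By (4), $f\in C^{2n-2}(\mathbb R)$ and $\xi$ has $n-1$ continuous derivatives. Suppose that $x$ is bounded on $[0,T]$, $T\ge1$, and that the force and its first $n-1$ derivatives are bounded there. Then (10) bounds $\ddot x$, interpolation bounds $\dot x$, and (11) bounds the derivatives of $x$ up to order $n+1$. These bounds do not depend on $T$.

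The state of the system at time $t$ is $\Phi_t=(x(t),\dot x(t),\zeta_t)$, where

$$\zeta_t(s)=\xi(t+s)-\int_0^tf(t+s-r)\dot x(r)\,dr,\qquad s\ge0.\tag{12}$$

The path $x(t+\cdot)$ solves (1) with force $\zeta_t$. Hence $\Phi_t$ is a semiflow, and $\Phi_t$ can be read off from the path on $[t,\infty)$.

Let $\mu$ be the Gibbs measure on states $(x,v,\xi)$. It gives $(x,v)$ a density proportional to $e^{-(m|v|^2/2+V(x))/\epsilon}$, and $\xi$ is independent with covariance (2). This measure is invariant. When $f$ is a finite sum of cosines, invariance is Liouville's theorem for the oscillator model [1]. In general, round each $|\omega|$ in the spectrum to the nearest of $1/M,2/M,\dots,M$ and let $M\to\infty$. The kernels converge locally uniformly. The noises converge in distribution, since the spectral moments of order $1/2$ stay bounded, which gives tightness. Invariance then passes to the limit by continuous dependence.

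We next mark out the well of $a$. Let $\nu$ be the unit unstable eigenvector of $H_c$, pointing towards $\Omega_e$, and put $q=\nu\cdot(x-c)$. By the Morse lemma, for small $\kappa>0$ the set $\{V<V(c)+2\kappa\}$ is cut in two by a small piece of the plane $q=0$ around $c$. One part contains $\Omega_a$ and the other contains $\Omega_e$.

Fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\vartheta_0$ equal $1$ on the first part, $\chi(q/\epsilon)$ in the layer $0\le q\le\epsilon$ next to the cut, and $0$ elsewhere. Then
$$\vartheta=\vartheta_0\,\chi\big((V-V(c))/\kappa-1\big)$$
is smooth and vanishes near $\mathcal B$. We normalise $\mu$ by $\mu(\vartheta)=1$, and call $\langle\,\cdot\,\rangle=\mu(\vartheta\,\cdot)$ the *well ensemble*. In it $x(0)\to a$ and $v\to0$ in probability.

The gradient of $\vartheta$ has two terms. The term from the second factor is supported where $V\ge V(c)+\kappa$, and has $\mu$-mass $O(e^{-(\Delta V+\kappa/2)/\epsilon})$. The term from $\vartheta_0$, multiplied by $\mu$, equals $-\nu\rho_c$ times a probability measure. We call this measure the *barrier ensemble* $\langle\,\cdot\,\rangle_c$. In it $0\le q\le\epsilon$ and $(x(0)-c)/\sqrt\epsilon$ is bounded in probability, while $v$ and $\xi$ keep their independent equilibrium laws. Laplace's method gives

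$$\rho_c\sim\left(\frac{K\det H_a}{2\pi\epsilon\,|\det H_c|}\right)^{1/2}e^{-\Delta V/\epsilon},\qquad\text{so that}\qquad \rho_c\,\lambda\sqrt{\frac{\epsilon}{2\pi K}}\sim k.\tag{13}$$

For a function $G$ of the state with $|G|\le1$, define
$$S_G(t)=\langle 1_{\mathcal T>t}\,G(\Phi_t)\rangle .$$
Consider $\vartheta(x(u))\,1\{x\notin\mathcal B\text{ on }[u,t]\}$ as a function of $u\in[0,t]$. The indicator can jump only when $x(u)\in\mathcal B$, where $\vartheta$ vanishes. The product is therefore the integral of $\dot x\cdot\nabla\vartheta$ times the indicator. Multiplying by $G(\Phi_t)$, integrating over $\mu$ and using invariance, we obtain the exact relation

$$S_G(t)=S_G(0)-\int_0^t\mu\big(v\cdot\nabla\vartheta\;1_{\mathcal T>s}\,G(\Phi_s)\big)\,ds.\tag{14}$$

Consequently, uniformly in $t$ and $G$,

$$S_G'(t)=-\rho_c\big\langle(-\nu\cdot v)\,1_{\mathcal T>t}\,G(\Phi_t)\big\rangle_c+o(k),\qquad |S_G'(t)|\le Ck.\tag{15}$$

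Before using (15) we note where the methods come from. The equation is a form of the reactive flux formula [14], and comparing escape from the barrier with escape from equilibrium is the idea behind the return-time criterion of [15]. The unstable coordinate $Z$ below is essentially Pollak's normal mode [16]. The energy argument in section 3 is classical for Volterra equations [17]. Merging two solutions by a change of noise is a standard tool of ergodic theory for non-Markov equations, and was applied to power-law kernels in [18].

## 3 The weak noise limit

We begin with the response of a parabolic potential of curvature $h$. Let $R_h(t)$ have Laplace transform $1/P_h(z)$, where

$$P_h(z)=mz^2+h+z\hat f(z),\qquad z\hat f(z)=f(0)+\widehat{f'}(z)=\int\frac{d\omega}{2\pi}\,\frac{\tilde f(\omega)\,z^2}{z^2+\omega^2}.\tag{16}$$

For $\operatorname{Re}z>0$ the imaginary part of $P_h$ has the sign of $\operatorname{Im}z^2$, so any zero there is real. On the positive axis $P_h$ increases from $h$ with positive derivative. Also $\operatorname{Im}P_h(i\omega)=\omega\tilde f(\omega)/2\ne0$ for $\omega\neq0$.

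If $h>0$ there is thus no zero in $\operatorname{Re}z\ge0$. We can write $P_h=m(z+1)^2(1+\hat\phi)$ with $\phi$ integrable. The Paley–Wiener theorem [17, Ch. 2] states that if $1+\hat\phi$ has no zero in $\operatorname{Re}z\ge0$, then $(1+\hat\phi)^{-1}-1$ is the transform of an integrable function. Hence $R_h$ and $\dot R_h$ are integrable and tend to zero.

If $h=-K$, the only zero in $\operatorname{Re}z>0$ is the simple zero $\lambda$. Since $1/P_h=O(|z|^{-2})$, we may move the inversion contour to $\operatorname{Re}z=\lambda/2$. Together with the equation satisfied by $R_{-K}$, this gives

$$R_{-K}(t)=Ae^{\lambda t}+O(e^{\lambda t/2}),\qquad \dot R_{-K}(t)=O(e^{\lambda t}),\qquad A>0.\tag{17}$$

At $a$ or $c$, let $R$ be the matrix which acts as $R_h$ on each eigenvector of the Hessian with eigenvalue $h$. The displacement $w$ from that point satisfies

$$w=m\dot R\,w(0)+mR\,\dot w(0)+R*\big(\xi+f\,w(0)-Q(w)\big),\tag{18}$$

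where $Q(w)=O(|w|^2)$ is the non-linear part of $\nabla V$.

We now consider the downhill paths. Let $\bar x$ solve (1) with no noise and with the memory integral extended to $-\infty$. Suppose that one of the following holds:

1. $\bar x$ is at rest for $t<0$ and is released with energy below $V(c)$.
2. $|\bar x-c|+|\dot{\bar x}|=O(e^{\lambda t})$ as $t\to-\infty$, and $\bar x(0)\in\Omega_a\cup\Omega_e$.

*Then for $t\ge0$ the path stays in a compact subset of the well containing $\bar x(0)$, and it tends to the minimum of that well.*

To see this, put $h_n(t)=t^{n-1}e^{-t}/(n-1)!$ and $p(t)=\int_0^\infty h_n(s)\dot{\bar x}(t-s)\,ds$, so that $(1+d/dt)^np=\dot{\bar x}$. By (4), (9) and Plancherel's theorem,
$$\tfrac12m|\dot{\bar x}|^2+V(\bar x)+\tfrac12c_0\int_{-\infty}^t|p|^2\le V(c).$$
In the first case $V(c)$ may be replaced by a smaller constant. In the second case $p$ does not vanish identically on $t<0$. In both cases $V(\bar x)$ stays a fixed amount below $V(c)$ for $t\ge0$.

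The friction term equals $\int_0^\infty f'(s)[\bar x(t-s)-\bar x(t)]\,ds$, so $\ddot{\bar x}$ is bounded. Thus $p$ is square integrable and has $n+1$ bounded derivatives. It follows that $p\to0$ and, by interpolation, so do its first $n$ derivatives. Hence $\dot{\bar x}\to0$, and the friction term tends to zero by dominated convergence. Integrating the equation over unit intervals gives $\nabla V(\bar x)\to0$, which proves the statement.

Next we show that weak noise cannot dislodge a path which has come close to $a$. With $R$ taken at $a$, choose $\rho$ so that the ball $|x-a|\le\rho$ lies in $\Omega_a$ and $\|R\|_1\|\nabla^2V-H_a\|\le1/4$ on it. Put $\rho_1=\rho/(4\|R\|_1)$.

Suppose that a path with bounded initial velocity has stayed within unit distance of $\Omega_a$, and has spent the most recent interval of length $s_0$ inside the ball. Suppose too that the force never exceeds $\rho_1$. At a first exit from the ball, the terms of (18) are bounded as follows:

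- The force contributes at most $\rho/4$.
- The values of $Q$ during the stay in the ball contribute at most $\rho/4$.
- The earlier values of $Q$ contribute at most $C\int_{s_0}^\infty\|R\|$.
- The initial-value terms tend to zero as $s_0\to\infty$.

For a sufficiently large fixed $s_0$ the total is less than $\rho$, so there is no exit.

By Fernique's theorem, the probability that $\xi$ or one of its first $n-1$ derivatives exceeds $\rho_1/2$ in a given unit interval is at most $Ce^{-c_1/\epsilon}$, for some $c_1>0$. Fix $\eta>0$ with $3\eta<\min(c_1,\Delta V)$, and set
$$L=e^{\eta/\epsilon},\qquad N=L^3.$$
Then $kN\to0$. With probability $1-o(1)$ the noise is *quiet*, meaning that no such excess occurs on $[0,N+1]$.

Call a path *settled* if it avoids $\mathcal B$ and stays within unit distance of $\Omega_a$ on $[0,N+1]$, and lies in $|x-a|\le\rho$ on $[L,N+1]$. A path started at $(x_0,v_0)$, or from the well ensemble, converges on bounded intervals to a noise-free path of the first kind. It is therefore settled with probability $1-o(1)$. The same is true if a force which tends uniformly to zero is added to $\xi$.

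For the barrier ensemble the outcome is decided by

$$Z=m\,\nu\cdot v+\int_0^\infty e^{-\lambda s}\,\nu\cdot\xi(s)\,ds.\tag{19}$$

*With probability $1-o(1)$, the path is settled if $Z<0$, and $\mathcal T<L$ if $Z>0$.*

To prove this, restrict to quiet noise and to data satisfying
$$|x(0)-c|+|v|\le M\sqrt\epsilon,\qquad |Z|\ge\sqrt\epsilon/M,\qquad |\xi(t)|\le M\sqrt\epsilon\,e^{\lambda t/4}\ \text{ for all }t\ge0.$$
The excluded probability vanishes as $\epsilon\to0$ and then $M\to\infty$. It is enough to show that, for fixed $M$ and small $\epsilon$, the assertion holds for all such data. The constants in this argument may depend on $M$.

By (17) and $|q|\le\epsilon$, the terms of (18) which do not contain $Q$ add up to

$$AZe^{\lambda t}\nu+O\big(\sqrt\epsilon\,e^{\lambda t/2}+\epsilon\,e^{\lambda t}\big).\tag{20}$$

Their size is at most $C_1\sqrt\epsilon\,e^{\lambda t}$. As long as $|w|\le2C_1\sqrt\epsilon\,e^{\lambda t}\le1$, the term $R*Q$ is $O(\epsilon e^{2\lambda t})$. Define $t_*$ by $\sqrt\epsilon\,e^{\lambda t_*}=r$. For a small fixed $r$ the bound on $w$ therefore persists up to $t_*$, and
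$$w(t_*)=r\big(AZ\epsilon^{-1/2}\nu+O(r)+o(1)\big).$$
So $x(t_*)$ lies in a fixed compact subset of $\Omega_a$ if $Z<0$, and of $\Omega_e$ if $Z>0$. Integrating (10) also gives $|\dot w|\le C\sqrt\epsilon\,e^{\lambda t}$ up to $t_*$.

Suppose the assertion failed along a sequence $\epsilon\to0$. For each fixed $t_1$, both the supremum and the integral of $|\xi|$ over $[0,t_*+t_1]$ tend to zero. By (9) and (10), the shifted paths $x(t_*+\cdot)$ are then locally bounded together with two derivatives, and a subsequence converges locally in $C^1$. The exponential bounds let us pass to the limit in the memory integral. The limit is a downhill path of the second kind.

If $Z>0$, this limit enters the interior of $\mathcal B$, so $\mathcal T\le t_*+C<L$. If $Z<0$, it tends to $a$, so the path spends a time $s_0$ in the ball about $a$ and is trapped there. Either conclusion contradicts the supposed failure.

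Finally, $Z$ is Gaussian with variance $\epsilon(m+\hat f(\lambda)/\lambda)=\epsilon K/\lambda^2$, and its covariance with $\nu\cdot v$ is $\epsilon$. Hence

$$\big\langle(-\nu\cdot v)\,1_{Z<0}\big\rangle_c=\lambda\sqrt{\frac{\epsilon}{2\pi K}},\tag{21}$$

which is the factor appearing in (13).

## 4 Loss of memory

A settled path is close to $a$, but this does not yet tell us how it will escape. We need a comparison which holds for its entire future.

Let $x$ and $y$ solve (1) with forces $\xi+g_1$ and $\xi+g_2$, where the initial data and the $g_i$ are independent of $\xi$. By (10), the difference $\delta=y-x$ satisfies

$$m\ddot\delta+f(0)\delta+f'*\delta+\nabla V(y)-\nabla V(x)=F,\qquad F=f\,\delta(0)+g_2-g_1.\tag{22}$$

Call the pair *good* if the noise is quiet, both paths are settled, the $g_i$ are bounded in $C^n[0,\infty)$ by a fixed constant, and

$$|F^{(j)}(t)|\le\frac{CL}{L+t},\qquad 0\le j\le n.\tag{23}$$

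Let $\Theta$ be a function of the initial data and of the noise on $[0,L]$, with bounded second moment. *If the probability that $\Theta\ne0$ and the pair is not good tends to zero, then*

$$E[\Theta\,\Psi(y)]=E[\Theta\,\Psi(x)]+o(1),\tag{24}$$

*uniformly over all functionals $|\Psi|\le1$ of the path on $[N+1,\infty)$.*

We first estimate $\delta$ for a good pair, taking norms over $[0,N+1]$. Write $\nabla V(y)-\nabla V(x)=(H_a+U(t))\delta$. The matrix $U$ is bounded, and $\|R\|_1\|U(t)\|\le1/4$ for $t\ge L$. Since
$$\delta=m\dot R\,\delta(0)+mR\,\dot\delta(0)+R*(F-U\delta)$$
and $\|F\|_1\le CL\ln L$, we find $\|\delta\|_1\le CL\ln L+\frac14\|\delta\|_1$.

Equation (22) then bounds $\|\ddot\delta\|_1$, and interpolation bounds $\|\dot\delta\|_1$. We may differentiate (22) up to $n$ times, using (5), (11), (23) and the bounds on the derivatives of $x$ and $y$ from section 2. With $\mathcal D=\sum_{j\le n+2}|\delta^{(j)}|$, the result is

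$$\mathcal D\le C\ \text{ on }[0,N+1],\qquad \int_0^{N+1}\mathcal D\,dt\le CL\ln L.\tag{25}$$

Now choose $T$ uniformly in $[N/2,N]$, independently of everything else, and put $\chi_T(t)=\chi(t-T)$. The path $x+\chi_T\delta$ equals $y$ before $T$ and $x$ after $T+1$. It solves the equation for $y$ with the additional force

$$u=m(\chi_T\delta)^{\cdot\cdot}+f(0)\chi_T\delta+\nabla V(x+\chi_T\delta)-\nabla V(x)+f'*(\chi_T\delta)-F.\tag{26}$$

This force is $C^n$, depends only on the past of the noise, and vanishes before $T$ by (22).

For $t\ge T$, all terms of (26) except the last two are supported in $[T,T+1]$, and their derivatives up to order $n$ are bounded by $C\mathcal D$. For the convolution we use (11), Minkowski's inequality and $\int_s^\infty|f'|^2\le C/(1+s)$. For $F$ we use (23). In the Sobolev norm of order $n$ on $[0,\infty)$, this gives

$$\|u\|_{H^n}\le C\Big(\int_T^{T+1}\mathcal D\Big)^{1/2}+C\int_0^{T+1}\frac{\mathcal D(s)\,ds}{\sqrt{2+T-s}}+\frac{CL}{\sqrt T}.\tag{27}$$

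By (25), the average of the right-hand side over $T$ is $O(L\ln L/\sqrt N)=O(L^{-1/2}\ln L)$. This is exponentially small in $1/\epsilon$.

It remains to absorb $u$ into the noise. By (4) we can write
$$\xi(t)=\sqrt{c_0\epsilon}\int_{-\infty}^th_n(t-s)\,dW(s)+\xi'(t),$$
with $W$ a Brownian motion and $\xi'$ an independent Gaussian process. Adding $u$ to $\xi$ amounts to adding the adapted drift $\varphi=(c_0\epsilon)^{-1/2}(1+d/dt)^nu$ to $W$.

Switch this drift off if $\int|\varphi|^2$ ever reaches $\epsilon$. By (27) and Markov's inequality, the probability that this happens for a good pair is $o(1)$. Let $\hat y$ solve the equation for $y$ with the shifted noise, and let $\mathcal E=\exp(-\int\varphi\cdot dW-\frac12\int|\varphi|^2)$. The shift does not alter $\Theta$, because $T>L$. Girsanov's theorem therefore gives
$$E[\Theta\Psi(y)]=E[\mathcal E\,\Theta\Psi(\hat y)],\qquad E(\mathcal E-1)^2\le e^\epsilon-1.$$
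Whenever the drift is not switched off, $\hat y=x$ on $[N+1,\infty)$. The Cauchy–Schwarz inequality now yields (24).

Two paths with different starting points and no extra forces need not satisfy (23), because $f\,\delta(0)$ may decay too slowly. We cancel its tail using

$$f_L(t)=\frac1L\int_0^Lf(t-s)\,ds,\qquad Y=\frac1{\epsilon L}\int_0^L\xi(s)\,ds.\tag{28}$$

The function $f_L$ tends uniformly to zero. We have $f_L'=(f(t)-f(t-L))/L$ and $f\in C^{n-1}(\mathbb R)$, so (5) shows that $f_L$ is bounded in $C^n$ and that $f-f_L$ obeys (23).

By (6), the variance of each component of $Y$ tends to $\gamma/\eta$. For a vector $\beta$, put $e_\beta(Y)=e^{\beta\cdot Y}/E\,e^{\beta\cdot Y}$. The covariance of $\beta\cdot Y$ with $\xi(t)$ is $\beta f_L(t)$. By the Cameron–Martin formula, adding $\beta f_L$ to the noise is therefore the same as weighting by $e_\beta(Y)$. Since the variance is bounded,

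$$E|e_\beta(Y)-e_{\beta'}(Y)|\le C|\beta-\beta'|.\tag{29}$$

As a first application, start $y$ at $(x_0,v_0)$ with $g_2=0$. Start $x$ from the well ensemble with $g_1=\delta(0)f_L$. Then $F=\delta(0)(f-f_L)$, the pair is good with probability $1-o(1)$, and $\delta(0)\to x_0-a$. Take $\Theta=1$, and let $\Psi$ be the indicator of avoiding $\mathcal B$ on $[N+1,t]$. Equations (24) and (29) give, uniformly in $t\ge N+1$,

$$P(\mathcal T>t)=\big\langle e_{x_0-a}(Y)\,1_{\mathcal T>t}\big\rangle+o(1).\tag{30}$$

As a second application, start $y$ from the barrier ensemble, with $x$ and $g_1$ chosen as before. Now $\delta(0)\to\ell\equiv c-a$. Take $\Theta=\epsilon^{-1/2}(-\nu\cdot v)1_{Z<0}$, where $v=\dot y(0)$. Cutting off the integral in (19) at $L$ changes $\Theta$ by $o(1)$ in mean square, so (24) applies. The path $x$ does not depend on $v$, and averaging over $v$ gives

$$\epsilon^{-1/2}\big\langle(-\nu\cdot v)1_{Z<0}\Psi\big\rangle_c=E[\Lambda(B)\Psi(x)]+o(1),\qquad B=\epsilon^{-1/2}\!\int_0^\infty e^{-\lambda s}\nu\cdot\xi\,ds.\tag{31}$$

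Neither the bounded function $\Lambda$ nor the Gaussian law of $B$ depends on $\epsilon$. By (21), $E\Lambda(B)=\lambda/\sqrt{2\pi K}$.

We must still show that $B$ and $\Psi(x)$ decouple. For real $p$, weighting by $e^{pB}/Ee^{pB}$ adds $p\sqrt\epsilon\,\nu f_\lambda$ to the noise, where
$$f_\lambda(t)=\int_0^\infty e^{-\lambda s}f(t-s)\,ds.$$
By (5), $f_\lambda-f/\lambda=O(1/(1+t))$. The relation $f_\lambda'=f-\lambda f_\lambda$ then gives the same bound for the first $n$ derivatives of $f_\lambda$. Hence $f_\lambda-f_L/\lambda$ obeys (23).

We may therefore apply (24) to two paths with the same initial data, and replace the added force by $p\sqrt\epsilon\,\nu f_L/\lambda$. By (29), this force has a vanishing effect. Thus, uniformly in $\Psi$,
$$E[e^{pB}\Psi(x)]=E[e^{pB}]\,\langle e_\ell(Y)\Psi\rangle+o(1).$$
Linear combinations of the functions $e^{pB}$ are dense in $L^2$ of the law of $B$. The same factorisation therefore holds for $\Lambda(B)$.

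Now take $\Psi=1\{x\notin\mathcal B\text{ on }[N+1,t]\}\,G(\Phi_t)$. By section 3, apart from probability $o(1)$, the event $\mathcal T>N+1$ coincides with $Z<0$ in the barrier ensemble, and it always occurs in the well ensemble. Combining (13), (15) and (31), we arrive at

$$S_G'(t)=-k\Big[\big\langle e_\ell(Y)\,1_{\mathcal T>t}\,G(\Phi_t)\big\rangle+o(1)\Big],\tag{32}$$

uniformly in $t\ge N+1$ and $|G|\le1$.

If $\gamma=0$, then $e_\beta(Y)\to1$ in mean square. With $G=1$, (32) reads $S_1'=-k(S_1+o(1))$. Since $S_1(N+1)\to1$ and $kN\to0$, we obtain $S_1(\theta/k)\to e^{-\theta}$. Together with (30), this proves (7) for $\gamma=0$.

## 5 Generalisation to logarithmic memory

When $\gamma>0$ the weight in (32) does not disappear. We shall show that only its slowest part matters. Throughout this section, all times are at most a constant multiple of $1/k$.

For a force $\zeta$, define $A_s(\zeta)=(\epsilon s)^{-1}\int_0^s\zeta$, and put
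$$Y_u=A_L(\xi(u+\cdot)),\qquad X_u=A_{1/k}(\xi(u+\cdot)),\qquad X=X_0.$$
The covariance of corresponding components of two such averages is $\epsilon^{-1}$ times the mean of $f(t-t')$ over the two windows. If one window has length $1/k$, then all but a fraction $O(\epsilon^2)$ of the pairs have $\epsilon^2/k\le|t-t'|\le C/k$. By (6), the covariance then tends to $\gamma/\Delta V$. The same limit holds for two distinct members of the sequence $Y_{u_j}$, where $u_j=j\epsilon/k$.

It follows that $X_u-X\to0$ in mean square. Define $e_\beta(X)$ in the same way as $e_\beta(Y)$. Expanding the square gives, for fixed $J$,

$$E\Big[\frac1J\sum_{j=1}^Je_\beta(Y_{u_j})-e_\beta(X)\Big]^2\longrightarrow\frac{e^{\gamma|\beta|^2/\eta}-e^{\gamma|\beta|^2/\Delta V}}{J}.\tag{33}$$

Next we show that, before escape, the particle has a negligible effect on these averages. We claim first that

$$\big\langle1_{\mathcal T>r}\,|x(r)-a|\big\rangle=o(1)\quad\text{uniformly in }r.\tag{34}$$

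By invariance, the contribution from $x(r)\notin\Omega_e$ is at most $\mu(|x-a|1_{x\notin\Omega_e})=O(\sqrt\epsilon)$. The contribution from the bounded set $\Omega_e$ is at most $CS_G(r)$, with $G=1_{x\in\Omega_e}$. Here $S_G(0)=o(1)$. The change in $S_G$ up to time $N+1$ is $O(kN)$, and afterwards $S_G'\le o(k)$ by (32). This proves (34).

For $s=L$ or $s=1/k$, equation (12) gives
$$A_s(\xi(u+\cdot))-A_s(\zeta_u)=\frac1\epsilon\int_0^u\phi_s(u-r)\dot x(r)\,dr,\qquad \phi_s(t)=\frac1s\int_0^sf(t+t')\,dt'.$$
Eventual monotonicity implies that $\int_t^\infty|f'|=f(t)$ for large $t$. The supremum and total variation of $\phi_s$ are therefore $O(1/\ln s)=O(\epsilon)$. Integrating by parts against $x-a$ and using (34), we find

$$\big\langle1_{\mathcal T>u}\,|A_L(\zeta_u)-Y_u|\big\rangle=o(1),\qquad\big\langle1_{\mathcal T>u}\,|A_{1/k}(\zeta_u)-X|\big\rangle=o(1).\tag{35}$$

Now let $g$ and $\psi$ be bounded Lipschitz functions. Regard $G=\psi(Y)g(X)1_{\mathcal T>t}$ as a function of the initial state. By (15), $S_G(0)=S_G(u_j)+o(1)$, which says that
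$$\langle\psi(Y)g(X)1_{\mathcal T>t}\rangle=\big\langle\psi(A_L(\zeta_{u_j}))\,g(A_{1/k}(\zeta_{u_j}))\,1_{\mathcal T>t+u_j}\big\rangle+o(1).$$
By (35), and by (15) once more to replace $t+u_j$ by $t$, the right-hand side equals $\langle\psi(Y_{u_j})g(X)1_{\mathcal T>t}\rangle+o(1)$.

The variables $Y$ and $Y_{u_j}$ have the same Gaussian law, with bounded variance. Truncation therefore allows us to take $\psi=e_\beta$. Averaging over $j\le J$, using (33), and then letting $J\to\infty$, we obtain

$$\big\langle e_\beta(Y)\,g(X)\,1_{\mathcal T>t}\big\rangle=\big\langle e_\beta(X)\,g(X)\,1_{\mathcal T>t}\big\rangle+o(1).\tag{36}$$

We can now close (32). Choose $G=g(A_{1/k}(\zeta))$, where $\zeta$ is the force component of the state. By (35), $G(\Phi_t)$ may be replaced by $g(X)$ on the event $\mathcal T>t$. Integrating (32) and using (36) gives

$$\big\langle g(X)1_{k\mathcal T>\theta}\big\rangle=\langle g(X)\rangle-\int_0^\theta\big\langle e_\ell(X)\,g(X)\,1_{k\mathcal T>\theta'}\big\rangle\,d\theta'+o(1).\tag{37}$$

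Take any subsequential limit of the joint law of $(X,k\mathcal T)$ on $\mathbb R^d\times[0,\infty]$. In this limit the components of $X$ are independent centred Gaussians of variance $\gamma/\Delta V$. By (15), the second variable has no atom at any finite value. Since $g$ is arbitrary, (37) shows that its conditional survival function $S(\theta|X)$ satisfies
$$S(\theta|X)=1-e_\ell(X)\int_0^\theta S(\theta'|X)\,d\theta'.$$
Hence $S(\theta|X)=\exp(-\theta e_\ell(X))$, and the limit is unique. Equations (30) and (36) now give

$$\lim_{\epsilon\to0}P(k\mathcal T>\theta)=E\big[e_{x_0-a}(X)\exp(-\theta\,e_\ell(X))\big].\tag{38}$$

The weight $e_{x_0-a}(X)$ shifts the mean of $X$ to $\gamma(x_0-a)/\Delta V$. After this shift, $\ln e_\ell(X)$ is Gaussian with variance $\sigma^2$ and mean
$$\frac{\gamma}{\Delta V}\Big(\ell\cdot(x_0-a)-\tfrac12|\ell|^2\Big)=-b.$$
Thus (38) is (7). When $\gamma>0$ we have $\sigma>0$, so this is a non-degenerate mixture of exponential laws and is not itself exponential. This completes the proof.

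The result has a simple interpretation, although the proof does not rely on it. The bath modes which have not relaxed by the time $1/k$ act as a spring of stiffness $f(1/k)\simeq\gamma\epsilon/\Delta V$, anchored at $x_0$, together with a frozen random force. The spring changes the barrier by $\epsilon b$, and the force changes it by $-\epsilon\sigma z$.

## 6 Conclusions

We have obtained the limiting distribution of the escape time for internal noise, for kernels ranging from exponential to logarithmic decay. The exponent $\Delta V$ given by the optimum paths of [2] is correct throughout this range. For $\gamma=0$ the Grote–Hynes rate is exact and the starting point is forgotten, even when the total friction $\int f$ is infinite. This establishes the high-barrier behaviour seen in simulations [8], for power-law kernels which are regular at the origin.

For $\gamma>0$ there is no single rate, however low the temperature. Fatou's lemma applied to (7) gives $\liminf k\,E\mathcal T\ge e^{b+\sigma^2/2}$. For a particle started at $a$ this lower bound is $e^{\sigma^2}>1$, so the formula $E\mathcal T\sim1/k$ fails as well.

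The singular overdamped limit found in [2] appears directly in the rate. By (16), $z\hat f(z)$ increases from $0$ to $f(0)$. As $m\to0$, the root $\lambda$ therefore stays finite exactly when $K<f(0)$, and it grows like $[(K-f(0))/m]^{1/2}$ when $K>f(0)$. For the kernel $(\alpha/\tau)e^{-|t|/\tau}$ the threshold is $K\tau/\alpha=1$, as in [2].

Our theorem takes $\epsilon\to0$ at fixed $m$, and does not describe the joint limit. It gives convergence in distribution, and hence of the median and all other quantiles. We have not proved the upper bound on the mean which is available in the Markov cases [6,7]. Kernels which are singular at $t=0$, or which decay more slowly than $1/\ln t$, are also not covered.
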